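# A fixed point proof of Luo's characterization of spherical polyhedron surfaces

Claude

*Autonomous unpublished manuscript*

*Abstract*

To each edge of a surface glued from spherical triangles one attaches the sum of the two angles opposite to it. Luo proved that these sums determine the metric, and that sums less than $\pi$ are realized by a metric whenever they are realized by an assignment of angles. We derive both theorems from one inequality for triangles and Brouwer's fixed point theorem. The proof uses no energy function and no limits of triangles, and it also allows the value $\pi$.

## §1. Introduction

**1.1.** Spherical polyhedron surfaces occur as the vertex links of geometrically triangulated 3-manifolds. With this in mind, Luo [Lu1] proved a rigidity theorem and an existence theorem for them, parallel to results of Rivin [Ri] and Leibon [Le] in Euclidean and hyperbolic geometry. This note gives a short proof of the two theorems.

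**1.2.** Let $(S,T)$ be a closed surface obtained from finitely many triangles by gluing their sides in pairs, and let $E$ and $F$ be its sets of edges and triangles. Each triangle has three *corners*. Each edge is faced by exactly two corners, which may lie in the same triangle. A spherical triangle is always spanned by three linearly independent unit vectors in $\mathbf R^3$, so its sides and angles lie in $(0,\pi)$.

A *spherical angle structure* $x$ assigns a number to each corner so that the three numbers in each triangle are the angles of a spherical triangle. Its *edge invariant* $D_x:E\to\mathbf R$ is the sum of the values of $x$ at the two corners facing an edge. A *spherical polyhedron metric*, or *metric* for short, is a function $l:E\to(0,\pi)$ that gives each triangle the side lengths of a spherical triangle. The angles of a metric $l$ form a spherical angle structure, whose edge invariant is written $D_l$. Inequalities between functions on $E$ are meant edge by edge.

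**Theorem 1.1.** *Two spherical polyhedron metrics on $(S,T)$ with the same edge invariant are equal.*

**Theorem 1.2.** *If $D:E\to(0,\pi]$ is the edge invariant of a spherical angle structure on $(S,T)$, then it is the edge invariant of a spherical polyhedron metric.*

These are theorems 1.1 and 1.2 of [Lu1], where the second is stated for $D<\pi$. Theorem 2.1 of [Lu1] admits the value $\pi$ provided that certain cycles of degenerate triangles do not occur. That proviso is not needed here.

A small variation of the proof gives the following criterion. For $D<\pi$ it is known, by combining [Lu1] with Guo's description [Gu] of the edge invariants of spherical angle structures.

**Theorem 1.3.** *A function $D:E\to(0,\pi]$ is the edge invariant of a spherical polyhedron metric if and only if*
$$\pi|X|<\sum_{e\in E(X)}D(e)\qquad\text{for all non-empty }X\subset F,\tag{1.1}$$
*where $E(X)$ is the set of edges of the triangles in $X$.*

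The plan is as follows. An inequality comparing two spherical triangles, summed over $F$, gives theorem 1.1. For theorem 1.2 we let the edge lengths range over a cube $[\epsilon,\pi/2]^E$, lengthening an edge when $D_l(e)$ is too small and shortening it when $D_l(e)$ is too large. Brouwer's theorem gives a fixed point of this rule. The upper bound $\pi/2$ does no harm, because a side of that length faces an angle of at least $\pi/2$. The lower bound $\epsilon$ is never reached, by the same inequality that gave rigidity.

**1.3.** The proof in [Lu1] minimizes a convex capacity over the angle structures with given edge invariant. Most of the work goes into showing that an interior minimum exists. For this the capacity is expressed through the Lobachevsky function and extended to the boundary, and its derivative is examined at six types of degenerate triangles. The later papers [Lu2] and [Lu3] prove rigidity for a family of edge invariants, again with convex energies, and [Lu2] studies the sets of values of these invariants by the continuity method of [MR].

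Several ingredients below come from earlier work.

- Lemma 2.1 is equivalent to the strict convexity of Luo's capacity, and we prove it by the derivative cosine law, as he does. Our proof of theorem 1.1 is thus his argument with the capacity and the Lagrange multipliers removed.
- The extension of angles past the triangle inequalities is taken from [BPS] and [Lu3].
- Angle structures are used to control lengths, through the coercivity of an energy, in [CV], [BS] and [LY]. We use instead the standard argument for the local boundedness of monotone maps [Ro].
- The nearest point map in 2.5 is a device of Hartman and Stampacchia [HS]. For other problems, topological degree is used in [Zh] and invariant boxes of edge lengths in [Ue].

What appears to be new is the proof of theorem 1.2 on the cube $[\epsilon,\pi/2]^E$, which dispenses with the capacity and with all of the boundary analysis. Apart from Brouwer's theorem, we assume only classical spherical trigonometry.

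**1.4.** Section 2 proves theorem 1.1, and proves theorem 1.2 subject to a lower bound on edge lengths. The bound is established in section 3. Section 4 treats theorem 1.3 and is not needed for the first two theorems.

## §2. A Monotonicity Inequality and Proofs of Theorems 1.1 and 1.2

Throughout, $\{i,j,k\}=\{1,2,3\}$.

**2.1.** Consider a spherical triangle with angles $x_1,x_2,x_3$ and opposite sides $y_1,y_2,y_3$. We recall the classical facts that we need (see [Be, chapter 18]). The cosine law is
$$\cos x_i=\frac{\cos y_i-\cos y_j\cos y_k}{\sin y_j\sin y_k}.\tag{2.1}$$
By the sine law, the positive number $A=\sin x_i\sin y_j\sin y_k$ does not depend on $i$. The triples of sides of spherical triangles form the open convex set defined by $y_i<y_j+y_k$ and $y_1+y_2+y_3<2\pi$.

The inward unit normals $n_1,n_2,n_3$ to the planes of the three sides span the polar triangle, which has sides $\pi-x_i$ and angles $\pi-y_i$. In particular $n_i\cdot n_j=-\cos x_k$. It also follows that the set $M\subset\mathbf R^3$ of triples of angles is open and convex, and that the sides are smooth functions of $x\in M$. Put
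$$u_i(x)=\ln\tan(y_i/2).$$

**Lemma 2.1.** *For distinct $x,z\in M$,*
$$\sum_{i=1}^3(x_i-z_i)\big(u_i(x)-u_i(z)\big)>0.$$

**Proof.** Move the angles from $z$ to $x$ along a straight segment in $M$ at constant speed, in unit time, and let a dot denote the time derivative. The sum in the lemma equals $\int_0^1\sum_i\dot x_i\dot u_i\,dt$, so it suffices to show that the integrand is positive.

Differentiating $\cos y_i=\cos y_j\cos y_k+\sin y_j\sin y_k\cos x_i$ gives
$$\dot y_i\sin y_i=A\dot x_i+b_{jk}\dot y_j+b_{kj}\dot y_k,$$
where, by two applications of (2.1),
$$b_{jk}=\sin y_j\cos y_k-\cos y_j\sin y_k\cos x_i=\frac{\cos y_k-\cos y_i\cos y_j}{\sin y_j}=\sin y_i\cos x_k.$$
With $w=\dot y_1n_1+\dot y_2n_2+\dot y_3n_3$, this reads
$$\frac{A\dot x_i}{\sin y_i}=\dot y_i-\dot y_j\cos x_k-\dot y_k\cos x_j=n_i\cdot w.$$
Since $\dot x\ne0$, we have $w\neq0$. Multiply by $\dot y_i$, sum over $i$ and use $\dot u_i=\dot y_i/\sin y_i$. The result is $A\sum_i\dot x_i\dot u_i=|w|^2>0$. QED

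**2.2.** Let $x$ be a spherical angle structure and $c$ a corner. Put $u_x(c)=\ln\tan(y/2)$, where $y$ is the side opposite $c$ in the spherical triangle that $x$ assigns to the triangle containing $c$. Summing lemma 2.1 over $F$ shows that any two spherical angle structures $x,z$ satisfy
$$\sum_c\big(x(c)-z(c)\big)u_x(c)\ \ge\ \sum_c\big(x(c)-z(c)\big)u_z(c),\tag{2.2}$$
with equality only if $x=z$.

If $x$ consists of the angles of a metric $l$, then $u_x(c)$ depends only on the edge that $c$ faces. Grouping the corners by edges then gives
$$\sum_c\big(x(c)-z(c)\big)u_x(c)=\sum_{e\in E}\big(D_l(e)-D_z(e)\big)\ln\tan\frac{l(e)}2.\tag{2.3}$$

**2.3. Proof of theorem 1.1.** Let $x$ and $z$ be the angles of two metrics with the same edge invariant. The left side of (2.2) vanishes by (2.3). The right side vanishes by (2.3) with $x$ and $z$ interchanged. Hence $x=z$. Since the angles of a spherical triangle determine its sides, the metrics are equal. QED

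**2.4.** To prepare for theorem 1.2, we define angles for every triple $y\in(0,\pi/2]^3$. Let $x_i$ be the arccosine of the point of $[-1,1]$ nearest to the right side of (2.1). This is a continuous function of $y$. Hence $D_l$ is defined and continuous for all $l\in(0,\pi/2]^E$. We need two observations.

(a) *If $y_i=\pi/2$, then $x_i\ge\pi/2$.* Indeed, the right side of (2.1) is then $-\cot y_j\cot y_k\le0$.

(b) *Either $y$ is the triple of sides of a spherical triangle and the $x_i$ are its angles, or $y_i\ge y_j+y_k$ for some $i$. In the second case $x_i=\pi$ and $x_j=x_k=0$.* The alternative holds because $y_1+y_2+y_3<2\pi$. In the second case
$$\cos y_i\le\cos(y_j+y_k),\qquad \cos y_j\ge\cos(y_i-y_k),\qquad \cos y_k\ge\cos(y_i-y_j),$$
so the right side of (2.1) is at most $-1$ for the index $i$ and at least $1$ for the other two.

In the second case of (b) we call the triangle *flat*, with *long side* $y_i$.

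The following bound is proved in section 3.

**Proposition 3.1.** *Let $D$ be the edge invariant of a spherical angle structure. There is $\epsilon\in(0,\pi/2)$ such that every metric $l$ with $l\le\pi/2$ and $D_l\ge D$ satisfies $l>\epsilon$.*

**2.5. Proof of theorem 1.2.** Take $\epsilon$ from proposition 3.1. Define a continuous map $\Phi$ from the cube $[\epsilon,\pi/2]^E$ to itself by
$$\Phi(l)(e)=\text{the point of }[\epsilon,\pi/2]\text{ nearest to }\ l(e)+D(e)-D_l(e).$$
By Brouwer's theorem, every continuous self-map of a closed cube has a fixed point. Let $l$ be a fixed point of $\Phi$.

If $D_l(e)>D(e)$, then $l(e)=\epsilon$. If $D_l(e)<D(e)$, then $l(e)=\pi/2$, and (a) gives $D_l(e)\ge\pi\ge D(e)$, which is absurd. Therefore
$$D_l\ge D,\quad\text{and}\quad D_l(e)=D(e)\ \text{ whenever }\ l(e)>\epsilon.\tag{2.4}$$

Next we show that $l$ has no flat triangle. Otherwise, choose one whose long side $e$ has the greatest length. Then $l(e)\ge2\epsilon$, so $D_l(e)=D(e)\le\pi$ by (2.4). One of the angles facing $e$ is $\pi$, so the other is $0$. By (b), the triangle containing this zero angle is flat, and its long side is strictly longer than $e$. This contradicts the choice of $e$.

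Thus $l$ is a metric with $l\le\pi/2$ and $D_l\ge D$. Proposition 3.1 gives $l>\epsilon$, and then (2.4) gives $D_l=D$. QED

## §3. A Lower Bound for the Edge Lengths

The bound comes from comparing $l$ with a fixed angle structure whose edge invariant is slightly smaller than $D$.

**Proof of proposition 3.1.** Take a spherical angle structure with edge invariant $D$ and multiply all its angles by $1-\delta$. Since $M$ is open, for a small $\delta>0$ the result is a spherical angle structure $z$, and $D_z=(1-\delta)D$. Fix this $z$ and put $C=\pi\sum_c|u_z(c)|$.

Let $l$ be a metric with $l\le\pi/2$ and $D_l\ge D$, and let $x$ be its angles. Since $|x(c)-z(c)|<\pi$, formulas (2.3) and (2.2) give
$$\sum_{e\in E}\big(D_l(e)-D_z(e)\big)\ln\tan\frac{l(e)}2\ \ge\ \sum_c\big(x(c)-z(c)\big)u_z(c)\ \ge\ -C.$$
In each term on the left, the first factor is at least $\delta D(e)>0$ and the second is at most $0$. All the terms are therefore non-positive, so each of them is at least $-C$. Hence
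$$\ln\tan\frac{l(e)}2\ \ge\ -\frac{C}{\delta D(e)}\qquad\text{for all }e\in E.$$
This is a positive lower bound for $l(e)$ that does not depend on $l$. Take $\epsilon$ smaller than all of these bounds. QED

The proofs of theorems 1.1 and 1.2 are now complete.

## §4. Shrinking Edges and Proof of Theorem 1.3

**4.1.** Condition (1.1) is necessary, as observed in [Gu]. Each triangle in $X$ has angle sum greater than $\pi$, and all of its corners face edges in $E(X)$.

**4.2.** Conversely, suppose that $D:E\to(0,\pi]$ satisfies (1.1). The argument in 2.5 used the angle structure only through the conclusion of proposition 3.1. It therefore suffices to deduce that conclusion from (1.1), which we do by a count of angles of the kind used in [MR].

If the conclusion fails, there are metrics $l_n\le\pi/2$ with $D_{l_n}\ge D$ whose shortest edges have lengths tending to $0$. After passing to a subsequence, all edge lengths converge. Let $Z\neq\emptyset$ be the set of edges whose lengths tend to $0$, and let $X$ be the set of triangles with all three sides in $Z$.

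The area of a triangle in $X$ tends to $0$, so its angle sum tends to $\pi$. Now consider a triangle outside $X$ with a side $y_1\to0$. By the triangle inequalities, its other two sides have a common limit $b\in(0,\pi/2]$. Then (2.1) gives $\cos x_1\to(1-\cos^2b)/\sin^2b=1$, so $x_1\to0$. Adding all the angles that face edges in $Z$, we obtain
$$0<\sum_{e\in Z}D(e)\le\lim_{n\to\infty}\sum_{e\in Z}D_{l_n}(e)=\pi|X|.$$
Thus $X$ is non-empty. Since $E(X)\subset Z$, this contradicts (1.1). QED
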